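\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\HS}{\textup{HS}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of GWP for the energy-critical SHNLW]
{A short proof of global well-posedness for the energy-critical
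stochastic Hartree nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li, Tao, and Zhao proved that the defocusing energy-critical Hartree wave
equation with additive noise is globally well-posed (i)~for finite-energy data
on $\R^d$, $d\ge5$, and (ii)~for Wiener randomized data of regularity
$s>\frac12$ on $\R^5$, with a smoother noise. We obtain both theorems from one
short argument, which also extends (ii) to all $d\geq5$, to $s\ge0$, and to the
noise allowed in~(i). The main point is that, by the Cauchy--Schwarz inequality,
the Hartree potential energy controls the error in the energy identity well
enough for a direct Gronwall argument. As in the original proof, we use the
space-time bound of Miao, Zhang, and Zheng for the deterministic equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The stochastic Hartree wave equation}
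Let $d\ge5$ and $V(x)=|x|^{-4}$. This note concerns real-valued solutions of
the stochastic Hartree nonlinear wave equation (SHNLW)
\begin{equation}\label{SHNLW}
\begin{cases}
\dt^2u-\Delta u+\cN(u)=\phi\xi,\qquad \cN(u)=(V*u^2)u,\\
(u,\dt u)|_{t=0}=(u_0,u_1),
\end{cases}
\end{equation}
on $\R_+\times\R^d$. Here $\xi$ is a space-time white noise and
$\phi\in\HS(L^2;L^2)$, the class of Hilbert--Schmidt operators on $L^2(\R^d)$.
With $Q(t)=|\nabla|^{-1}\sin(t|\nabla|)$ and
$S(t)(u_0,u_1)=\cos(t|\nabla|)u_0+Q(t)u_1$, the equation is understood in the
mild sense:
\begin{equation}\label{mild}
u(t)=S(t)(u_0,u_1)+\Psi(t)-\int_0^tQ(t-t')\cN(u(t'))\,dt',
\end{equation}
where $\Psi(t)=\int_0^tQ(t-t')\phi\xi(dt')$ is the stochastic convolution.
We write $\vec u=(u,\dt u)$, $\cH^s=H^s\times H^{s-1}$, and
$\dot\cH^s=\dot H^s\times\dot H^{s-1}$. When $\phi=0$, the energy
\begin{equation*}
E(\vec u)=\frac12\|\vec u\|_{\dot\cH^1}^2+\frac14P(u),
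\qquad P(u)=\iint_{\R^d\times\R^d}\frac{u(x)^2u(y)^2}{|x-y|^4}\,dx\,dy,
\end{equation*}
is conserved and is invariant under the scaling of the equation.

For $\phi=0$, Miao, Zhang, and Zheng \cite{MZZ14} proved global well-posedness
and scattering in $\dot\cH^1$. A method for transferring such a theorem to a
random setting, given an a priori energy bound, was introduced by B\'enyi, Oh,
and Pocovnicu \cite{BOP15} and Pocovnicu \cite{P17}. For energy-critical power
nonlinearities, it has been applied to random data in \cite{P17,OP16,DLM20} and
to additive noise in \cite{OO20,BLL24}. Li, Tao, and Zhao \cite{LTZ} treated
\eqref{SHNLW}, with both deterministic and random data. Our purpose is to
simplify the proof of their results.

\subsection{Main results}
For a time interval $I$, set
\[
X(I)=L^3\big(I;L^{\frac{6d}{3d-8}}(\R^d)\big).
\]
By a \emph{unique global solution} we mean a solution of \eqref{mild} on $\R_+$
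which, for every $T>0$, belongs to $X([0,T])$ and is the only solution in that
space. Uniqueness in \cite{LTZ} is also proved in this Strichartz class.

\begin{theorem}[Deterministic data]\label{THM:1}
Let $d\ge5$, $\phi\in\HS(L^2;L^2)$, and $(u_0,u_1)\in\dot\cH^1$. Almost surely,
\eqref{SHNLW} has a unique global solution $u$, and
$\vec u\in C(\R_+;\dot\cH^1)$. The solution is adapted. If a sequence of data
converges in $\dot\cH^1$, then the solutions converge almost surely in
$C([0,T];\dot\cH^1)$ for every $T$.
\end{theorem}

The Wiener randomization in the next statement is defined in
Subsection~\ref{SUB:WR}.

\begin{theorem}[Randomized data]\label{THM:2}
Let $d\ge5$, $\phi\in\HS(L^2;L^2)$, and $0\le s<1$. Let $(u_0,u_1)$ belong to
$\cH^s$ or to $\dot\cH^s$, and let $(u_0^\omega,u_1^\omega)$ be its Wiener
randomization. Almost surely, \eqref{SHNLW} with data $(u_0^\omega,u_1^\omega)$
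has a unique global solution $u$. It is adapted and satisfies
\[
\vec u\in\vec z+\vec\Psi+C(\R_+;\cH^1),
\qquad\text{where } z(t)=S(t)(u_0^\omega,u_1^\omega).
\]
In particular, $\vec u\in C(\R_+;\cH^s)$ if $(u_0,u_1)\in\cH^s$.
\end{theorem}

Theorem~\ref{THM:1} is \cite[Theorem 1.1]{LTZ}. Theorem~\ref{THM:2} covers both
the local and the global part of \cite[Theorem 1.5]{LTZ}; see
Remark~\ref{REM:hom} for continuity in $\dot\cH^s$. The global part was proved
there for $d=5$, $s>\frac12$, and $\phi\in\HS(L^2;H^1)$. None of these three
restrictions is needed.

In \cite{LTZ}, the two theorems have separate proofs. The first passes through
a frequency-truncated equation, the Burkholder--Davis--Gundy inequality, and an
iterated perturbation lemma. For the second, the authors report that the
Gronwall argument of Burq and Tzvetkov \cite{BT14} does not appear to apply.
They integrate by parts in time as in \cite{OP16}, bound a negative Sobolev
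norm by the Hartree energy, perform a Littlewood--Paley analysis, and conclude
by approximation.

Our main observation is that the Gronwall argument does apply, because
\begin{equation}\label{key}
\|\cN(v+z)-\cN(v)\|_{L^2}
\le 6\,\|V*z^2\|_{L^\infty}^{\frac12}\big(P(v)^{\frac12}+P(z)^{\frac12}\big).
\end{equation}
This inequality uses only that $V$ is both positive and positive definite. We
apply it to $v=u-z$, leaving the stochastic convolution inside $v$. The drift
of $E(\vec v)$ is then at most linear in $E(\vec v)$, and It\^o's formula
accounts for the noise with no extra regularity. Theorem~\ref{THM:1} is the
case $z=0$. To pass from bounded energy to global existence, we compare $u$
just once with a solution of the unforced equation, near the supposed blow-up
time. The contraction that makes this comparison also gives local existence,
uniqueness, and continuous dependence.

\begin{remark}
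Apart from standard inequalities and It\^o calculus, the only result we quote
is the deterministic theorem of \cite{MZZ14}, stated as Theorem~\ref{THM:MZZ}
below. It is used in the same form in \cite{LTZ}, and its global existence
assertion is the case $\phi=0$ of Theorem~\ref{THM:1}. No result proved in
\cite{LTZ} is used.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The two forms of the Cauchy--Schwarz
inequality behind \eqref{key} are familiar from the study of the Coulomb energy
as a norm; see Ruiz \cite[Section~2]{R10}. The Fourier-side form is also used
by Feng, Ye, and Yang \cite{FYY26} for the Schr\"odinger--Hartree equation with
random data. Proposition~\ref{PROP:max}\,(ii) is a Hartree version of the
conditional global existence principle of \cite{BOP15,P17}. Dodson, L\"uhrmann,
and Mendelson \cite{DLM20} observed that this principle needs only the
divisibility of the Strichartz norm of the forcing. The weighted norm in
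Lemma~\ref{LEM:stab} is a discrete form of Bielecki's device \cite{B56}.
It\^o's formula is applied to the energy in \cite{OO20,BLL24,LTZ}, and our use
of it is a variant of Khasminskii's non-explosion test \cite{K12}.
Lemmas~\ref{LEM:Psi} and~\ref{LEM:z} are known in essence, and we give the
usual proofs; see \cite{OO20,BLL24} and \cite{LM14,BOP15,P17}, respectively.
\end{remark}

Section~\ref{SEC:2} contains the quoted results and the linear estimates.
Section~\ref{SEC:3} is deterministic and reduces global existence to an energy
bound. That bound, together with \eqref{key} and the two theorems, is proved in
Section~\ref{SEC:4}.

\section{Preliminaries}\label{SEC:2}

\subsection{Notation and deterministic estimates}
We write $\jb{\cdot,\cdot}$ for the $L^2$ inner product, abbreviate
$\|\phi\|_{\HS(L^2;L^2)}$ to $\|\phi\|_{\HS}$, and fix
\[
p=\frac{2d}{d-2},\qquad r=\frac{6d}{3d-8}.
\]
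Thus $2<p<r<12$, $\dot H^1\subset L^p$, and $X(I)=L^3(I;L^r)$. The free flow
$\bS(t)=(S(t),\dt S(t))$ is a strongly continuous group on $\cH^s$ and a
unitary group on $\dot\cH^s$. Put
\[
\cI_aF(t)=\int_a^tQ(t-t')F(t')\,dt'.
\]
Since $\frac13+\frac dr=\frac d2-1$ and $\frac23<(d-1)(\frac12-\frac1r)$, the
Strichartz estimates \cite{GV95,KT98} give, for $I=[a,b]$,
\begin{equation}\label{Str}
\|S(t)(w_0,w_1)\|_{X(\R)}\les\|(w_0,w_1)\|_{\dot\cH^1},
\qquad
\|\cI_aF\|_{X(I)}\les\|F\|_{L^1(I;L^2)},
\end{equation}
with constants depending only on $d$. By the Hardy--Littlewood--Sobolev
inequality \cite[Theorem 4.3]{LL01}, convolution with $V$ maps $L^{r/2}$ to
$L^{3d/4}$. As $\frac4{3d}+\frac1r=\frac12$, H\"older's inequality yields
\begin{equation}\label{tri}
\|\cN(u)-\cN(\tilde u)\|_{L^1(I;L^2)}
\les\big(\|u\|_{X(I)}^2+\|\tilde u\|_{X(I)}^2\big)\|u-\tilde u\|_{X(I)}.
\end{equation}

\begin{theorem}[Miao--Zhang--Zheng \cite{MZZ14}]\label{THM:MZZ}
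Let $d\geq5$. For every $A>0$ there is $M(A)<\infty$ such that, whenever
$\|(w_0,w_1)\|_{\dot\cH^1}\le A$, the equation $\dt^2w-\Delta w+\cN(w)=0$ has a
global mild solution with data $(w_0,w_1)$ and $\|w\|_{X(\R)}\le M(A)$.
\end{theorem}

This is \cite[Theorem 1.1]{MZZ14} in the form in which it is proved there: the
$L^{2(d+1)/(d-2)}_{t,x}$ norm is bounded in terms of the energy
\cite[Section 1.1]{MZZ14}, and hence so is every Strichartz norm at the energy
level, by the stability lemma of \cite[Section 2.2]{MZZ14}.

\subsection{The stochastic convolution}
Write $\xi=\dt W$ with $W=\sum_k\beta_ke_k$. Here $\{e_k\}$ is an orthonormal
basis of real $L^2(\R^d)$, and the $\beta_k$ are independent Brownian motions
with respect to a filtration $(\cF_t)$ satisfying the usual conditions. Then
\begin{equation}\label{Psi}
\vec\Psi(t)=\bS(t)\int_0^t\bS(-t')\big(0,\phi\,dW(t')\big).
\end{equation}

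\begin{lemma}\label{LEM:Psi}
Almost surely, $\vec\Psi\in C(\R_+;\cH^1)$ and $\Psi\in X([0,T])$ for all $T$.
\end{lemma}

\begin{proof}
The integral in \eqref{Psi} is a continuous $\cH^1$-valued martingale, which
gives the first claim. For almost every $(t,x)$, the variable $\Psi(t,x)$ is a
centered Gaussian with variance
$\sigma(t,x)^2=\sum_k\int_0^t|Q(t-t')\phi e_k(x)|^2dt'$. With $X=X([0,T])$, two
applications of Minkowski's inequality, followed by \eqref{Str}, give
\[
\|\Psi\|_{L^{12}(\Omega;X)}\les\|\sigma\|_{X}
\le\Big(\sum_k\int_0^T\|Q(\cdot-t')\phi e_k\|_{X}^2\,dt'\Big)^{\frac12}
\les T^{\frac12}\|\phi\|_{\HS}.\qedhere
\]
\end{proof}

\subsection{The Wiener randomization}\label{SUB:WR}
Fix a smooth, real, even function $\psi$ supported in $[-1,1]^d$ whose integer
translates sum to $1$. The Wiener randomization \cite{LM14,BOP15} of
$(u_0,u_1)$ is
\[
u_j^\omega=\sum_{n\in\Z^d}g_{n,j}(\omega)\,\psi(D-n)u_j,\qquad j=0,1.
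\]
The hypotheses on the coefficients are those of \cite{LTZ}. They satisfy
$g_{-n,j}=\overline{g_{n,j}}$. The real variables $g_{0,j}$,
$\operatorname{Re}g_{n,j}$, $\operatorname{Im}g_{n,j}$, with one $n$ taken from
each pair $\pm n\ne0$, are independent. Each such variable $g$ obeys
$\E e^{\gamma g}\le e^{c\gamma^2}$ for all $\gamma\in\R$, with a common
constant~$c$. Finally, the coefficients are independent of $W$, so we may take
them to be $\cF_0$-measurable.

The series converge in $L^2(\Omega;\cH^s)$ or $L^2(\Omega;\dot\cH^s)$,
according to the space containing $(u_0,u_1)$. Moreover, Khintchine's
inequality holds \cite[Lemma 3.1]{BT08}:
\begin{equation}\label{Kh}
\Big\|\sum_{n,j}c_{n,j}\,g_{n,j}\Big\|_{L^{12}(\Omega)}
\les\Big(\sum_{n,j}|c_{n,j}|^2\Big)^{\frac12}.
\end{equation}

\begin{lemma}\label{LEM:z}
Let $z$ be as in Theorem~\ref{THM:2}. Almost surely,
$z\in L^3([0,T];L^p\cap L^{12})\subset X([0,T])$ for all $T$.
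\end{lemma}

\begin{proof}
Either hypothesis on the data implies
$\jb{\nabla}^{-1}(u_0,u_1)\in\dot\cH^1$. Let $q\in\{p,12\}$. If $\widehat h$ is
supported in $n+[-1,1]^d$, then, uniformly in $n$,
\[
\|h\|_{L^q}\les\|\jb{\nabla}^{-1}h\|_{\dot H^1}.
\]
Indeed, the right-hand side controls $\|h\|_{L^2}$ if $|n|_\infty\ge2$ and
$\|h\|_{L^p}$ otherwise, and Bernstein's inequality applies in both cases. Now
$z=\sum g_{n,j}z_{n,j}$, where $z_{n,0}=\cos(t|\nabla|)\psi(D-n)u_0$ and
$z_{n,1}=Q(t)\psi(D-n)u_1$. By \eqref{Kh} and Minkowski's inequality,
\[
\|z\|_{L^{12}(\Omega;L^3([0,T];L^q))}
\les\Big(\sum_{n,j}\|z_{n,j}\|_{L^3([0,T];L^q)}^2\Big)^{\frac12}
\les T^{\frac13}\|\jb{\nabla}^{-1}(u_0,u_1)\|_{\dot\cH^1}.\qedhere
\]
\end{proof}

\section{Local well-posedness and stability}\label{SEC:3}

For each $\omega$, equation \eqref{mild} has the form
\begin{equation}\label{fix}
u=f-\cI_a\cN(u)\qquad\text{on } I=[a,b],
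\end{equation}
with $a=0$. In this section the \emph{source} $f$ is an arbitrary deterministic
element of $X(I)$.

\begin{lemma}\label{LEM:stab}
\textup{(i)} Equation \eqref{fix} has at most one solution in $X(I)$.

\noindent\textup{(ii)} For every $M\ge0$ there are $\eps(M),C(M)>0$,
independent of $I$, with the following property. Suppose that $w$ solves
\eqref{fix} with source $g$, that $\|w\|_{X(I)}\le M$, and that
$\delta:=\|f-g\|_{X(I)}\le\eps(M)$. Then \eqref{fix} with source $f$ has a
solution $u$, and $\|u-w\|_{X(I)}\le C(M)\delta$.
\end{lemma}

\begin{proof}
Let $\Gamma u=f-\cI_a\cN(u)$. Given a partition of $I$ into intervals
$I_1,\dots,I_J$, ordered from left to right, define
\[
\|h\|_*=\max_{1\le j\le J}2^{-j}\|h\|_{X(I_j)},
\qquad\text{so that}\qquad
2\|h\|_*\le\|h\|_{X(I)}\le2^{J+1}\|h\|_*.
\]
Suppose that $u$ and $\tilde u$ have norm at most $2\eta$ in every $X(I_j)$.
Applying \eqref{Str} on $I_1\cup\dots\cup I_j$ and \eqref{tri} on each $I_i$,
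we find, with $C_0=C_0(d)$,
\[
\|\Gamma u-\Gamma\tilde u\|_{X(I_j)}
\le C_0\eta^2\sum_{i\le j}\|u-\tilde u\|_{X(I_i)}
\le C_0\eta^2\,2^{j+1}\|u-\tilde u\|_*.
\]
Fix $\eta>0$ by $C_0\eta^2=\frac14$. Then
\begin{equation}\label{contr}
\|\Gamma u-\Gamma\tilde u\|_*\le\tfrac12\|u-\tilde u\|_*.
\end{equation}
Any two elements of $X(I)$ satisfy the smallness assumption for some partition,
so (i) follows.

For (ii), take $J=1+\lfloor(M/\eta)^3\rfloor$ and a partition with
$\|w\|_{X(I_j)}\le\eta$ for all $j$. Set $\eps(M)=2^{-J}\eta$. On the ball
$\|u-w\|_*\le\delta$ we have $\|u\|_{X(I_j)}\le2\eta$, so \eqref{contr} holds
there. Also $\|\Gamma w-w\|_*=\|f-g\|_*\le\delta/2$. Hence $\Gamma$ is a
contraction of this ball into itself, and (ii) holds with $C(M)=2^{J+1}$.
\end{proof}

Now let $a=0$ and suppose that $f\in X([0,T])$ for all $T$. Let $T^*$ be the
supremum of those $T$ for which \eqref{fix} has a solution in $X([0,T])$.
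Lemma~\ref{LEM:stab}\,(ii) with $w=g=0$ shows that $T^*>0$. By uniqueness,
these solutions are restrictions of a single solution $u$ on $[0,T^*)$. Denote
its nonlinear part by
\[
y=u-f=-\cI_0\cN(u).
\]

\begin{proposition}\label{PROP:max}
\textup{(i)} We have $\vec y\in C([0,T^*);\cH^1)$.

\noindent\textup{(ii)} If $T^*<\infty$, then
$\sup_{t<T^*}\|\vec y(t)\|_{\dot\cH^1}=\infty$ and
$\|u\|_{X([0,T^*))}=\infty$.

\noindent\textup{(iii)} For each $T>0$, the condition $T^*>T$ defines an open
set of sources in $X([0,T])$. On this set, $u\in X([0,T])$ and
$\vec y\in C([0,T];\cH^1)$ are continuous functions of $f|_{[0,T]}$.
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{tri} and the formula
\begin{equation}\label{y}
\vec y(t)=-\int_0^t\bS(t-t')\big(0,\cN(u(t'))\big)\,dt'.
\end{equation}
These also give $\|\vec y(t)\|_{\dot\cH^1}\les\|u\|_{X([0,t])}^3$, so in (ii)
only the first assertion needs proof.

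Suppose that $T^*<\infty$ and $\|\vec y(t)\|_{\dot\cH^1}\le A$ for all $t<T^*$.
Choose $0<a<T^*<b$ so close to $T^*$ that $\|f\|_{X([a,b])}\le\eps(M(A))$, and
put $g(t)=S(t-a)\vec y(a)$. By Theorem~\ref{THM:MZZ}, equation \eqref{fix} on
$[a,b]$ with source $g$ has a solution of norm at most $M(A)$.
Lemma~\ref{LEM:stab}\,(ii) then provides a solution in $X([a,b])$ with source
$f+g$. By \eqref{y}, joining it to $u|_{[0,a]}$ gives a solution of the original
equation in $X([0,b])$. This contradicts $b>T^*$.

By (ii), $T^*>T$ holds exactly when there is a solution in $X([0,T])$. Thus
(iii) follows from Lemma~\ref{LEM:stab}, \eqref{tri}, and \eqref{y}.
\end{proof}

\section{Almost sure global well-posedness}\label{SEC:4}

\subsection{An estimate for the Hartree nonlinearity}
Consider the symmetric bilinear form
\[
B(F,G)=\iint V(x-x')F(x)G(x')\,dx\,dx'.
\]
It is bounded on $L^{p/2}\times L^{p/2}$ by the Hardy--Littlewood--Sobolev
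inequality. In particular, $P(a)=B(a^2,a^2)\les\|a\|_{L^p}^4$. The Fourier
transform of $V$ is a positive multiple of $|\cdot|^{4-d}$
\cite[Theorem 5.9]{LL01}, so $B$ is positive semidefinite and
\begin{equation}\label{CS1}
B(F,G)^2\le B(F,F)\,B(G,G).
\end{equation}
On the other hand, the Cauchy--Schwarz inequality for the positive measure
$V(x-x')\,dx\,dx'$, applied to $a_1(x)a_2(x')$ and $b_1(x)b_2(x')$, gives
\begin{equation}\label{CS2}
B(a_1b_1,a_2b_2)^2\le B(a_1^2,a_2^2)\,B(b_1^2,b_2^2).
\end{equation}

\begin{lemma}\label{LEM:key}
Let $v\in L^p$ and $z\in L^p\cap L^{12}$. Then \eqref{key} holds. Consequently,
with $\zeta=\|z\|_{L^p}+\|z\|_{L^{12}}$,
\begin{equation}\label{key2}
\|\cN(v+z)-\cN(v)\|_{L^2}\les\zeta P(v)^{\frac12}+\zeta^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\R^d)$ with $\|h\|_{L^2}=1$, and let $a=v+\theta z$ with
$0\le\theta\le1$. Then
\[
\frac{d}{d\theta}\jb{\cN(a),h}=\frac{d}{d\theta}B(a^2,ah)
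=2B(az,ah)+B(a^2,zh).
\]
We use \eqref{CS2} for the first term, and \eqref{CS1} followed by \eqref{CS2}
for the second:
\begin{align*}
B(az,ah)^2&\le P(a)\,B(z^2,h^2),\\
B(a^2,zh)^2&\le P(a)\,B(zh,hz)\le P(a)\,B(z^2,h^2).
\end{align*}
Here $B(z^2,h^2)=\int(V*z^2)h^2\,dx\le\|V*z^2\|_{L^\infty}$. Moreover,
$a^2\le2v^2+2z^2$ and \eqref{CS1} imply
$P(a)^{1/2}\le2P(v)^{1/2}+2P(z)^{1/2}$. Integrating in $\theta$ and taking the
supremum over $h$, we obtain \eqref{key}.

Since $d\ge5$, we have $V\ind_{|x|\le1}\in L^{6/5}$ and
$V\ind_{|x|>1}\in L^{d/2}$. H\"older's inequality therefore gives
$\|V*z^2\|_{L^\infty}\les\zeta^2$. As $P(z)\les\zeta^4$, \eqref{key2} follows.
\end{proof}

\subsection{The energy bound}
We treat the two theorems together. For Theorem~\ref{THM:1}, let $z=0$ and
$(v_0,v_1)=(u_0,u_1)$. For Theorem~\ref{THM:2}, let
$z=S(t)(u_0^\omega,u_1^\omega)$ and $(v_0,v_1)=0$. In both cases \eqref{mild} is
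equation \eqref{fix} with $a=0$ and
\[
f=z+S(t)(v_0,v_1)+\Psi.
\]
By \eqref{Str} and Lemmas~\ref{LEM:Psi} and~\ref{LEM:z}, almost surely
$f\in X([0,T])$ for all $T$, and
\[
\zeta(t):=\|z(t)\|_{L^p}+\|z(t)\|_{L^{12}}\in L^3_{\rm loc}([0,\infty)).
\]
Let $T^*$, $u$, and $y$ be as in Section~\ref{SEC:3}, and put $v=u-z$. Then
$v\in X([0,T])$ for $T<T^*$, and
\begin{equation}\label{v}
\vec v=\bS(t)(v_0,v_1)+\vec\Psi+\vec y\in C([0,T^*);\dot\cH^1).
\end{equation}
Since $f|_{[0,t]}$ is $\cF_t$-measurable, Proposition~\ref{PROP:max}\,(iii)
shows that $T^*$ is a stopping time and that $u$ and $\vec v$, extended by zero
for $t\ge T^*$, are adapted. By Proposition~\ref{PROP:max}\,(ii), the stopping
times
\[
\tau_k=k\wedge\inf\{t<T^*:\|u\|_{X([0,t])}\ge k\}
\]
are smaller than $T^*$ and increase to $T^*$. The stochastic differentials below
are computed on each $[0,\tau_k]$, where $\cN(u)\in L^1_tL^2_x$.

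\begin{proposition}\label{PROP:energy}
Almost surely, $\sup_{t<T\wedge T^*}E(\vec v(t))<\infty$ for every $T<\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the energy identity.}
By \eqref{Psi}, \eqref{y}, and \eqref{v}, the process $Y(t)=\bS(-t)\vec v(t)$
is an It\^o process in the Hilbert space $\dot\cH^1$, with
\[
dY=\bS(-t)\big(0,\,-\cN(u)\,dt+\phi\,dW\big).
\]
No unbounded operator appears here, so It\^o's formula
\cite[Theorem 4.32]{DZ14} applies directly to $\|Y\|_{\dot\cH^1}^2$. Since
$\bS(t)$ is unitary, it reads
\begin{equation}\label{kin}
\tfrac12\,d\|\vec v\|_{\dot\cH^1}^2
=\big(\tfrac12\|\phi\|_{\HS}^2-\jb{\dt v,\cN(u)}\big)dt+\jb{\dt v,\phi\,dW}.
\end{equation}
The potential energy obeys the ordinary chain rule along each path:
\begin{equation}\label{pot}
\tfrac14P(v(t))-\tfrac14P(v(0))=\int_0^t\jb{\dt v,\cN(v)}\,dt',\qquad t<T^*.
\end{equation}
Indeed, $P$ is a bounded quartic form on $L^p$, so \eqref{pot} holds for the
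spatial mollifications $v_\eps\in C^1([0,t];L^p)$ of $v$. As $\eps\to0$, we have
$v_\eps\to v$ in $C([0,t];L^p)\cap X([0,t])$ and $\dt v_\eps\to\dt v$ in
$C([0,t];L^2)$, and \eqref{tri} allows us to pass to the limit.

Adding \eqref{kin} and \eqref{pot}, we see that $G=1+E(\vec v)$ satisfies
\begin{equation}\label{dG}
dG=\big(\tfrac12\|\phi\|_{\HS}^2-\jb{\dt v,\cN(v+z)-\cN(v)}\big)dt
+\jb{\dt v,\phi\,dW}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the Gronwall argument.}
Both $\|\dt v\|_{L^2}$ and $P(v)^{1/2}$ are at most $2G^{1/2}$. By \eqref{key2},
the drift in \eqref{dG} is therefore at most
$C(\|\phi\|_{\HS}^2+\zeta+\zeta^3)G$. Apply It\^o's formula to $\log G$ and
discard the second-order term, which is non-positive. For $t<T^*$, this gives
\begin{equation}\label{log}
\log G(t)\le\log G(0)+C\int_0^t\big(\|\phi\|_{\HS}^2+\zeta+\zeta^3\big)dt'+m(t),
\end{equation}
where
\[
m(t)=\int_0^t\ind_{\{t'<T^*\}}\,G(t')^{-1}\jb{\dt v(t'),\phi\,dW(t')}.
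\]
Because $G^{-1}\|\dt v\|_{L^2}\le2$, the process $m$ is a continuous
square-integrable martingale on the whole of $\R_+$. Thus the right-hand side of
\eqref{log} is almost surely continuous on $\R_+$, and so bounded on every
$[0,T]$.
\end{proof}

\subsection{Proof of Theorems \ref{THM:1} and \ref{THM:2}}
By Proposition~\ref{PROP:energy}, Lemma~\ref{LEM:Psi}, and \eqref{v}, almost
surely $\vec y$ is bounded in $\dot\cH^1$ on $[0,T\wedge T^*)$ for every finite
$T$. Proposition~\ref{PROP:max}\,(ii) then forces $T^*=\infty$ almost surely.

Uniqueness is Lemma~\ref{LEM:stab}\,(i), and adaptedness was noted above. The
solution lies in the stated classes by \eqref{v}, because $\vec y$ and
$\vec\Psi$ belong to $C(\R_+;\cH^1)$. Finally, by \eqref{Str}, convergence of
$(v_0,v_1)$ in $\dot\cH^1$ implies convergence of $f$ in $X([0,T])$, so
continuous dependence follows from Proposition~\ref{PROP:max}\,(iii). \qed

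\begin{remark}\label{REM:hom}
If $(u_0,u_1)\in\dot\cH^s$ in Theorem~\ref{THM:2}, then
$\vec u-\vec\Psi=\vec z+\vec y\in C(\R_+;\dot\cH^s)$. Indeed, the boundedness of
$B$ gives $\|\cN(u)\|_{\dot H^{-1}}\les\|u\|_{L^p}^3$. Hence $\cN(u)$ is locally
integrable in time with values in $L^2\cap\dot H^{-1}\subset\dot H^{s-1}$, and
\eqref{y} applies. The inclusion $\vec u\in C([0,T];\dot\cH^s)$ displayed in
\cite[Theorem 1.5\,(i)]{LTZ} therefore holds exactly when it holds for
$\vec\Psi$. This is the case if also $\phi\in\HS(L^2;\dot H^{s-1})$. Some
low-frequency condition of this kind is necessary, since
$L^2\not\subset\dot H^{s-1}$.
\end{remark}

\end{document}
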